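\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bz}{{\mathbf 0}}

\title[Intersections of $3$-adic Cantor sets: a short proof]
{Intersections of multiplicative translates of\\
$3$-adic Cantor sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_3$ be the set of $3$-adic integers with no digit $2$, and let
$M_1,\dots,M_n$ be positive integers. Abram and Lagarias proved that
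$\Sigma_3\cap\frac{1}{M_1}\Sigma_3\cap\cdots\cap\frac{1}{M_n}\Sigma_3$
is described by a computable finite automaton, and that its Hausdorff
dimension is $\log_3\beta$, where $\beta$ is the Perron eigenvalue of the
automaton. This paper proves their theorem in about a page, quoting only two
textbook facts on matrices. One identity, read $3$-adically, shows that the
automaton is correct. Read over the reals, it shows that the automaton is
finite, and replaces their bound on the number of states, a product, by a sum.
One random walk then gives both the dimension and the entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Sigma_3\subset\ZZ_3$ for the Cantor set of $3$-adic integers in which
the digit $2$ does not occur. For integers $1\le M_1<\cdots<M_n$ we consider
the intersection of multiplicative translates
\begin{equation}\label{eq:C}
\sC(1,M_1,\dots,M_n):=\{x\in\Sigma_3:\ M_ix\in\Sigma_3
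\text{ for } 1\le i\le n\}.
\end{equation}
The main theorem of Abram and Lagarias \cite{AL} describes this set by a finite
automaton and computes its Hausdorff dimension. Our object is a simpler proof.

The original proof extends over three papers. In \cite{AL} each multiplier is
reduced to the case $M\equiv1\pmod 3$ and given its own carry automaton. These
automata are combined by the intersection theorem for path sets of \cite{ALa},
which also supplies a formula for the entropy. The dimension is taken from
\cite{ALb}. There the set is moved to the real line and recoded as a
graph-directed construction, so that the theorems of Mauldin and Williams
\cite{MW} apply. Those theorems in turn work through the strongly connected
components of the graph.

The proof given here has two steps, and uses none of these results.

First, we multiply by the whole vector $\bM=(M_1,\dots,M_n)$ at once. The
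carry vector is always $\lfloor t\bM\rfloor$ for a single real number
$0\le t<\frac12$, so it takes few values. No congruence conditions or
operations on automata are needed.

Second, we take any nonnegative eigenvector for the Perron eigenvalue and run
the associated random walk from a vertex where the eigenvector is largest. The
walk avoids dead ends of its own accord, so the graph need not be pruned or
split into components. The resulting lower bound on the dimension meets the
trivial upper bound. The entropy lies between the two and needs no separate
argument.

Most of the ingredients are classical. The automaton is the reachable part of
the one in \cite{AL}. The dimension formula for sets defined by automata is
known in several forms besides that of \cite{ALb}; see \cite{Ba,MS,Ev,BS}, and
Furstenberg \cite{Fu} for the equality of dimension and normalized entropy on
shift-invariant sets. The transition probabilities are those of Shannon and
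Parry \cite{Pa}, and they are used through the mass distribution principle.
What this paper adds is the short route through these ideas, together with the
real parametrization of the carry vectors and the resulting bound on the number
of states, which we have not found in the literature.

\subsection{Motivation: the problem of Erd\H{o}s}

Erd\H{o}s \cite{Er} conjectured that $2^8$ is the last power of $2$ lying in
$\Sigma_3$. Lagarias \cite{La} studied the \emph{exceptional set} of all
$x\in\ZZ_3$ with $2^mx\in\Sigma_3$ for infinitely many $m\ge0$, and conjectured
that it has dimension zero. Using the sets \eqref{eq:C}, he bounded its
dimension by $\frac12$. Abram, Bolshakov and Lagarias \cite{ABL} lowered the
bound to $\log_3\phi$, where $\phi=\frac{1+\sqrt5}{2}$. We make no progress on
either conjecture.

\subsection{Algorithmic result}

The following is \cite[Theorem 1.6]{AL}, where the number of vertices is
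bounded by the product in \eqref{eq:size}. The terminology is recalled in
Section \ref{sec2}.

\begin{thm}\label{th:main}
{\rm (Automaton and dimension of $\sC(1,M_1,\dots,M_n)$)}
Let $1\le M_1<\cdots<M_n$ be integers, and let $X$ be the set of digit
sequences of the elements of $\sC(1,M_1,\dots,M_n)$.

(1) A terminating algorithm computes from $M_1,\dots,M_n$ a right-resolving
presentation $(\sG,v_0)$ of $X$ in which every vertex is reachable from $v_0$.
The number of vertices is at most
\begin{equation}\label{eq:size}
1+\sum_{i=1}^n\Big\lfloor\frac{M_i}{2}\Big\rfloor\ \le\
\prod_{i=1}^n\Big(1+\Big\lfloor\frac{M_i}{2}\Big\rfloor\Big).
\end{equation}

(2) The Perron eigenvalue $\beta$ of the adjacency matrix of $\sG$ is a real
algebraic integer in $[1,2]$. The topological entropy of $X$ is $\log\beta$,
and
\[
\dim_H\sC(1,M_1,\dots,M_n)=\log_3\beta\in[0,\log_32].
\]
\end{thm}

\subsection{Hausdorff dimension results}

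For completeness we also derive the other three theorems stated in the
introduction of \cite{AL}, numbered 1.7--1.9 there. In the first two, $\sG$
is the graph of Theorem \ref{th:main}, which for these multipliers coincides
with the graph used in \cite{AL}.

\begin{thm}\label{th:L}
{\rm (The family $L_k$)} Let $k\ge1$ and $L_k=\frac12(3^k-1)$.

(1) The graph $\sG$ for $\sC(1,L_k)$ is strongly connected and has $k$
vertices.

(2) One has $\dim_H\sC(1,L_k)=\log_3\beta_k$, where $\beta_k$ is the only root
of $\lambda^k-\lambda^{k-1}-1$ in $(1,\infty)$.

(3) For $k\ge3$ this dimension is
$\frac{\log_3k}{k}+O\big(\frac{\log\log k}{k}\big)$.
\end{thm}

\begin{thm}\label{th:N}
{\rm (The family $N_k$)} Let $k\ge1$ and $N_k=3^k+1$.

(1) The graph $\sG$ for $\sC(1,N_k)$ is strongly connected and has $2^k$
vertices.

(2) One has $\dim_H\sC(1,N_k)=\log_3\phi$.
\end{thm}

The \emph{generalized exceptional set} $\mathcal E_\star$ consists of the
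$x\in\Sigma_3$ with $Mx\in\Sigma_3$ for infinitely many positive integers $M$
prime to $3$.

\begin{thm}\label{th:E}
The subset $\bigcap_{k\ge0}\sC(1,N_{2k+1})$ of $\mathcal E_\star$ has Hausdorff
dimension at least $\frac12\log_32$.
\end{thm}

\subsection{Overview}

Section \ref{sec2} proves the dimension formula for a labeled graph. Section
\ref{sec3} constructs the graph and completes the proof of Theorem
\ref{th:main}. Section \ref{sec4} treats the two families, and Section
\ref{sec5} proves Theorem \ref{th:E}.

\subsection{Notation}

The digit sequence of $x=\sum_{j\ge0}a_j3^j\in\ZZ_3$ is $(a_0,a_1,\dots)$.
A ball of radius $3^{-m}$ in $\ZZ_3$ is specified by fixing the first $m$
digits. The floor of a vector is taken coordinatewise. Results of \cite{AL} are
numbered as in the arXiv version of August 2013.

\section{Symbolic Dynamics and Hausdorff Dimension}\label{sec2}

\subsection{Graphs and path sets}

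Let $\sG$ be a finite directed graph, with loops and multiple edges allowed,
whose edges have labels in $\{0,1,2\}$. It is \emph{right-resolving} if no two
edges leaving the same vertex have the same label. The \emph{path set} $X(v)$
consists of the label sequences of the infinite walks starting at the vertex
$v$, and $(\sG,v)$ is a \emph{presentation} of it. Let $K(v)\subset\ZZ_3$ be
the set of numbers with digit sequence in $X(v)$. If $B_m$ is the number of
words of length $m$ that occur in members of a path set $X$, then the
\emph{topological entropy} of $X$ is
$H_{top}(X)=\limsup_m\frac1m\log B_m$.

The $(u,u')$ entry of the adjacency matrix $\bA$ counts the edges from $u$ to
$u'$. The sum $W_m$ of the entries of $\bA^m$ is thus the number of walks of
length $m$. Let $\beta$ be the spectral radius of $\bA$. We quote two facts,
valid for every nonnegative square matrix.
\begin{enumerate}
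\item[(F1)] There is a vector $h\ge0$, $h\ne0$, with $\bA h=\beta h$
\cite[Theorem 8.3.1]{HJ}. In particular $\beta$ is the largest real eigenvalue
of $\bA$, called its \emph{Perron eigenvalue}.
\item[(F2)] $W_m^{1/m}\to\beta$ as $m\to\infty$ (Gelfand's formula,
\cite[Corollary 5.6.14]{HJ}).
\end{enumerate}

\subsection{The dimension formula}

\begin{prop}\label{pr:dim}
Suppose that $\sG$ is right-resolving, that $\beta\ge1$, and that every vertex
is reachable from $v_0$. Then $H_{top}(X(v_0))=\log\beta$ and
$\dim_HK(v_0)=\log_3\beta$.
\end{prop}

\begin{proof}
Put $s=\log_3\beta$. The set $K(v_0)$ is covered by $B_m$ balls of radius
$3^{-m}$, and $B_m\le W_m$. By (F2),
\[
\dim_HK(v_0)\ \le\ \frac{H_{top}(X(v_0))}{\log3}\ \le\ s.
\]
It remains to show that $\dim_HK(v_0)\ge s$, and we may assume $s>0$.

Take $h$ from (F1), scaled so that its largest entry is $h(v)=1$. Start a
random walk at $v$, and from a vertex $u$ follow each edge $u\to u'$ with
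probability
\[
\frac{h(u')}{\beta\,h(u)}.
\]
These probabilities sum to $1$ because $\bA h=\beta h$. The walk visits only
vertices with $h>0$, so it continues forever, and its labels are the digits of
a random point of $K(v)$.

The probabilities telescope, so a given walk of length $m$ from $v$ to $u$ is
followed with probability $\beta^{-m}h(u)\le\beta^{-m}$. Since the labels
determine the walk, the random point lies in any given ball of radius $3^{-m}$
with probability at most $\beta^{-m}=(3^{-m})^s$. A subset of $\ZZ_3$ of
diameter $3^{-m}$ lies in such a ball, and single points have probability
zero. Hence $\sum_j(\operatorname{diam}U_j)^s\ge1$ for every countable cover
$(U_j)$ of $K(v)$, and so $\dim_HK(v)\ge s$.

Finally, a walk of length $\ell$ from $v_0$ to $v$ gives an integer $z$ with
$z+3^\ell K(v)\subset K(v_0)$. Therefore $\dim_HK(v_0)\ge s$.
\end{proof}

\section{Structure of the Sets $\sC(1,M_1,\dots,M_n)$}\label{sec3}

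\subsection{Constructing the presentation}

Let $\bM=(M_1,\dots,M_n)$.

\begin{defn}\label{de:G}
For $\bc\in\ZZ^n$ and $a\in\{0,1\}$, divide by $3$ with remainder:
\begin{equation}\label{eq:step}
\bc+a\bM=\bb+3\bc',\qquad \bb\in\{0,1,2\}^n,\quad \bc'\in\ZZ^n.
\end{equation}
Draw an edge $\bc\to\bc'$ with label $a$ if no coordinate of $\bb$ is $2$. The
graph $\sG$ is the part of this graph that is reachable from $v_0=\bz$.
\end{defn}

\noindent{\bf Algorithm.} Start with the vertex $\bz$. Apply \eqref{eq:step}
with $a=0$ and $a=1$ to each vertex not yet treated, recording the edges and
new vertices obtained. Stop when all vertices have been treated.

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) By construction $\sG$ is right-resolving and all its vertices are reachable
from $\bz$. Take any $x=\sum_ja_j3^j\in\Sigma_3$. Starting from $\bc_0=\bz$,
define $\bb_j$ and $\bc_{j+1}$ by \eqref{eq:step}, so that
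$\bc_j+a_j\bM=\bb_j+3\bc_{j+1}$. Multiplying by $3^j$ and summing over $j<m$
gives
\begin{equation}\label{eq:key}
\Big(\sum_{j<m}a_j3^j\Big)\bM=\sum_{j<m}\bb_j3^j+3^m\bc_m.
\end{equation}

\emph{In $\ZZ_3$}, let $m\to\infty$. Then \eqref{eq:key} becomes
$x\bM=\sum_j\bb_j3^j$, so the $\bb_j$ list the digits of $M_1x,\dots,M_nx$.
Thus $x\in\sC(1,M_1,\dots,M_n)$ exactly when no $\bb_j$ has a coordinate $2$,
that is, exactly when $(a_j)$ labels an infinite walk from $\bz$. So
$(\sG,\bz)$ presents $X$.

\emph{In $\mathbb R$}, divide by $3^m$. Then \eqref{eq:key} gives
\begin{equation}\label{eq:floor}
\bc_m=\lfloor t\bM\rfloor,\qquad
t=\sum_{j<m}a_j3^{j-m}\in[0,\tfrac12).
\end{equation}
Every vertex is reached by a finite walk, so it has this form. All coordinates
of $\lfloor t\bM\rfloor$ are nondecreasing in $t$, so distinct vertices have
distinct coordinate sums. These sums are integers between $0$ and
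$\sum_i\lfloor M_i/2\rfloor$. This proves the bound \eqref{eq:size}, and shows
that the algorithm stops.

(2) There is a loop at $\bz$, and at most two edges leave each vertex. Hence
$1\le W_m\le2^mW_0$, and $1\le\beta\le2$ by (F2). By (F1), $\beta$ is an
eigenvalue of an integer matrix, so it is an algebraic integer. Proposition
\ref{pr:dim} gives the entropy and the dimension.
\end{proof}

\subsection{Examples and remarks}

Nothing in this subsection is needed for the theorems.

\begin{exmp}
For $\bM=(7,19)$ the graph is the cycle
\[
(0,0)\xrightarrow{1}(2,6)\xrightarrow{1}(3,8)\xrightarrow{1}(3,9)
\xrightarrow{0}(1,3)\xrightarrow{0}(0,1)\xrightarrow{0}(0,0),
\]
with a loop labeled $0$ at $(0,0)$ and a loop labeled $1$ at $(3,9)$. The six
vertices are totally ordered coordinatewise, as \eqref{eq:floor} requires. The
two sides of \eqref{eq:size} are $13$ and $40$.
\end{exmp}

\begin{exmp}
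Dead ends do occur. For $\bM=(4,7)$ there is an edge from $\bz$ to $(1,2)$, and
no edge leaves $(1,2)$. Proposition \ref{pr:dim} allows this. If a presentation
without dead ends is wanted, as in \cite[Theorem 3.3]{AL}, delete them
repeatedly. The path set is unchanged and the proposition still applies.
\end{exmp}

\begin{rem}
Formula \eqref{eq:floor} also shows that $\sG$ has at most
$4\sum_iM_i^{\log_32}$ vertices. Let $r_i$ be the number of values taken by the
$i$th coordinate. The vertices are totally ordered, so there are at most
$1+\sum_i(r_i-1)$ of them. Choose $\ell$ with $3^{\ell-1}<M_i\le3^\ell$. The
ternary digits of $t$ are $0$ and $1$, so $t$ lies in one of $2^\ell$ intervals
of length $3^{-\ell}$. On each of these $\lfloor tM_i\rfloor$ takes at most two
values. Thus $r_i\le2^{\ell+1}\le4M_i^{\log_32}$. By Theorem \ref{th:N}(1), the
exponent cannot be lowered.
\end{rem}

\section{Two Infinite Families}\label{sec4}

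\subsection{The family $L_k=\frac12(3^k-1)$}

\begin{proof}[Proof of Theorem \ref{th:L}]
(1) We have $L_0=0$ and $L_j=1+3L_{j-1}$. By \eqref{eq:step}, the vertex $0$
has a loop and an edge to $L_{k-1}$. For $1\le j<k$, the label $0$ leads from
$L_j$ to $L_{j-1}$, and the label $1$ is forbidden because
$L_j+L_k\equiv2\pmod3$. So $\sG$ is a $k$-cycle with one added loop.

(2) The equation $\bA h=\beta h$ gives $h(L_j)=\beta^{-j}h(0)$ for $j<k$, and
then $\beta=1+\beta^{1-k}$. That is, $\beta^{k-1}(\beta-1)=1$. The left side
increases from $0$ on $[1,\infty)$, so $\beta=\beta_k$. Now apply Theorem
\ref{th:main}.

(3) With $y=k\log\beta$ the equation reads $e^y(1-e^{-y/k})=1$. Since
$0<y/k<1$, and $u/2\le1-e^{-u}\le u$ on $[0,1]$, we get $k\le ye^y\le2k$. For
$k\ge3$ this forces $1<y\le\log(2k)$. Hence
$y=\log k-\log y+O(1)=\log k+O(\log\log k)$. Divide by $k\log3$.
\end{proof}

\subsection{The family $N_k=3^k+1$}

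The eigenvector below is, up to scaling, a closed form of the one built
recursively in \cite[Section 4.3]{AL}. Another approach to families of this
kind is the interleaving operation of \cite{ABL}.

\begin{proof}[Proof of Theorem \ref{th:N}]
(1) Identify a word $e=(e_0,\dots,e_{k-1})\in\{0,1\}^k$ with the integer
$\sum_je_j3^j$. Then \eqref{eq:step} reads
\[
e+aN_k=(e_0+a)+3\cdot(e_1,\dots,e_{k-1},a).
\]
So the label $a$ leads from $e$ to $(e_1,\dots,e_{k-1},a)$, and is allowed
unless $e_0=a=1$. The labels $e_0,\dots,e_{k-1}$ lead from $0$ to $e$, and $k$
zeros lead back. Thus the vertex set is $\{0,1\}^k$ and $\sG$ is strongly
connected.

(2) Put $g(e)=\phi^{-(e_0+\cdots+e_{k-1})}$. If $e_0=0$, the values of $g$ at
the two successors of $e$ add up to $(1+\phi^{-1})g(e)=\phi g(e)$. If $e_0=1$,
the value at the only successor is $\phi g(e)$. Hence $\bA g=\phi g$. Since $g$
is positive, $W_m/\phi^m$ stays between two positive constants, and
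$\beta=\phi$ by (F2). Now apply Theorem \ref{th:main}.
\end{proof}

\section{Application to the Generalized Exceptional Set}\label{sec5}

The following argument is the one in \cite[Section 5.1]{AL}, where the key
observation is credited to Bolshakov. We only substitute Proposition
\ref{pr:dim} for the dimension formula quoted there.

\begin{proof}[Proof of Theorem \ref{th:E}]
Let $Y$ be the set of $x\in\Sigma_3$ whose digits in odd positions vanish. For
$x\in Y$, the nonzero digits of $x$ and $3^{2k+1}x$ occupy disjoint positions,
so $N_{2k+1}x\in\Sigma_3$ for all $k\ge0$. The set $Y$ is presented by a graph
with two vertices, with edges labeled $0$ and $1$ from the first to the second
and an edge labeled $0$ back. Here $\beta=\sqrt2$, so
$\dim_HY=\frac12\log_32$ by Proposition \ref{pr:dim}.
\end{proof}

\end{document}
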